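\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pen}{Pen}

\title{On the Concentration of Regularized M-estimators:\\ A Proof without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pouzo's concentration bound for regularized M-estimators with $\beta$-mixing data, and of the maximal inequality behind it. The proof chains along increasing lower envelopes. All links are then nonnegative and only their lower tails matter, so nothing has to be truncated, and the data are coupled only once. The loss may be unbounded, the mixing rate and the sample size are arbitrary, and the constant is absolute and smaller than the original one. As printed, the original theorem is false: its complexity measure must include the zero function, and its rate cannot depend freely on the data. We give a counterexample for each point and prove the corrected theorem.
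\end{abstract}

\section{Introduction}

Sieve and penalized estimators are often computed from time series, and their accuracy in a finite sample depends both on the size of the parameter set and on the dependence in the data. The main theorem of Pouzo \cite[Theorem 4.1]{P15} combines the two effects in one inequality. For a regularized M-estimator $\nu_k(P_n)$ of a parameter $\nu(\PP)$, based on $n$ stationary $\beta$-mixing observations, it asserts that
\begin{equation}\label{eq:orig}
\PP\big(\delta_{\PP}(\nu_k(P_n),\nu(\PP))\ge u\,\varrho_{n,k}\big)\le \mathbb{G}_0/u\qquad\text{for all }u>0.
\end{equation}
Here $\delta_{\PP}^2$ is the excess risk, and the rate $\varrho_{n,k}$ is a bias term plus a variance term defined by generic chaining with a family of norms. The constant is $\mathbb{G}_0=3(8.1p+8\sqrt2)>82$, where $p\ge2$ bounds the prime factors of $n$.

Almost all of the original proof is spent on a maximal inequality \cite[Theorem 4.3]{P15}. Each link of a chain is truncated at its own height, the chain is stopped at a level that depends on the observation, and each level has its own coupling with independent blocks. Our purpose is to show that these devices can be dropped. If a function is approximated by the \emph{infimum} of its cell in each partition, every link is nonnegative. The estimator is hurt only when sample averages of these links are too small, and such deviations can be bounded without truncation. Dependence adds one random term per level, which is the same for all links at that level. With two short lemmas this gives the maximal inequality in full (Theorem \ref{thm:max}), and a standard peeling argument gives the concentration bound (Theorem \ref{thm:main}).

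Inequality \eqref{eq:orig} cannot be proved exactly as printed, because it is false for two reasons. First, the classes whose complexity is measured must contain the zero function. The proof in \cite{P15} assumes this, but the definition omits it; we adopt the convention of the proof. Second, $\varrho_{n,k}$ can be random, through a data-dependent bound on the penalty, while the maximal inequality holds for a fixed class. What is true, and what we prove, is
\[
\PP\big(\delta_{\PP}(\nu_k(P_n),\nu(\PP))\ge u\rho,\ \ \varrho_{n,k}\le\rho\big)\le 26/u\qquad\text{for all }u,\rho>0.
\]
For a non-random rate this is \eqref{eq:orig} with $26$ in place of $\mathbb{G}_0$. It also gives \eqref{eq:orig} for a random rate that varies by a factor of at most three. For a general random rate, \eqref{eq:orig} fails whatever the constant.

\medskip

\textbf{Related Literature.} Adaptive truncation is due to Bass \cite{Bass} and Ossiander \cite{Oss}; see Pollard \cite{Pol} for an exposition and Talagrand \cite[Section 2.7]{Tal} for the generic chaining form. Doukhan, Massart and Rio \cite{DMR} extended it to summable $\beta$-mixing coefficients, and \cite{P15} builds on their argument.

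The closest later work is Pouzo \cite{P24}. It uses a family of norms under weaker mixing conditions, but treats bounded classes and has an additional complexity term in the supremum norm. Deb and Mukherjee \cite{DM} allow arbitrary $\beta$-mixing rates, for bounded classes and with entropy integrals. Amorino, Brownlees and Ghosh \cite{ABG} combine generic chaining with coupling under sub-Weibull increments. These bounds do not contain Theorem \ref{thm:max}, and we know of no argument for it other than that of \cite{P15}.

Several of our ingredients are classical. Monotone sequences of brackets are used, together with truncation, by van de Geer and Lederer \cite{GL}, among others. For the sub-Gaussian lower tail of a sum of independent nonnegative variables see Maurer \cite{Mau}. Lemma \ref{lem:norm} consists of Rio's covariance inequality \cite{Rio93} and a quantile estimate of the kind used in \cite{DMR,P15}. The coupling is Berbee's \cite{Ber}, with alternating blocks as in \cite{Yu,DMR}. Averaging exponential moments over subsequences is a device of Hoeffding \cite{Hoe}, the union bound over links is Talagrand's \cite{Tal}, and the peeling follows \cite[Theorem 3.2.5]{VW} and \cite{P15}. What we have not found elsewhere is the use of monotonicity to remove truncation, and the treatment of dependence by a random term that is controlled at all levels at once.

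\medskip

\textbf{Roadmap.} Section \ref{sec:ex} shows the idea for independent data and gives the counterexamples. Section \ref{sec:model} fixes the setting, and Section \ref{sec:main} states and discusses the results. The proofs are in the Appendix.

\medskip

\textbf{Notation.} We write $\mathbb{N}=\{1,2,\dots\}$. The law of the process is $\PP$, the law of one observation is $P$, and $P_n=n^{-1}\sum_{t=1}^n\delta_{Z_t}$. We write $Pf=\int f\,dP$ and $f^{\downarrow}(x)=\inf\{s\ge0:P(|f|>s)\le x\}$. Total variation distance takes values in $[0,1]$. As in \cite{P15}, the estimator and the envelopes of the cells of a partition are taken to be measurable. Expected suprema may be read as outer expectations, since the proof produces a measurable majorant.

\section{Illustrative Examples}\label{sec:ex}

The first example isolates the main idea.

\begin{example}[Independent data]\label{ex:iid}
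Let the data be i.i.d. Take a finite class $\F\subset L^2(P)$ and nested partitions that start with $\{\F\}$ and end with singletons. Let $L_lf$ be the pointwise minimum over the cell of $f$ in the $l$-th partition. Then
\[
f=L_0+\sum_{l\ge0}(L_{l+1}f-L_lf).
\]
The first term does not depend on $f$, so it contributes nothing to $E\sup_f(P-P_n)f$. Each link $g=L_{l+1}f-L_lf$ is nonnegative. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
E\exp\{\tau n(P-P_n)g\}\le\exp\{n\tau^2Pg^2/2\}\qquad\text{for all }\tau\ge0.
\]
Thus the links are sub-Gaussian in the direction that is needed, however heavy their upper tails are, and ordinary chaining applies. $\triangle$
\end{example}

The next two examples show that both corrections to \eqref{eq:orig} are needed. They use the notation of Sections \ref{sec:model} and \ref{sec:main} and are verified in Appendix \ref{app:ex}. In both, the data are i.i.d.\ and nonnegative, and $n\ge8$ is a power of two, so that $\mathbb{G}_0$ does not depend on $n$. We take $\Theta=\mathbb{R}$, $k=1$, $\lambda_1=1$, $\theta_1=0$, $\eta_n=1/n$ and
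\[
\phi(z,\theta)=|\theta|+3nz\,1\{z\ne\theta\}.
\]

\begin{example}[Omitting the zero function]\label{ex:zero}
Let $\Pen=0$, $\Theta_1=\{0,1\}$ and $P\{1\}=1-P\{0\}=1/(6n)$. If the zero function is left out of \eqref{eq:class}, each class has at most one element and so has complexity zero. At $u=\sqrt{n/10}$ the left side of \eqref{eq:orig} then exceeds $1/7$, while the right side tends to zero. $\triangle$
\end{example}

\begin{example}[A random rate]\label{ex:random}
Let $\Pen(\theta)=|\theta|$ and $\Theta_1=\{0,5,5^2,\dots,5^n\}$. Let $P\{5^j\}=n^{-2}$ for $1\le j\le n$, and $P\{0\}=1-1/n$. At $u=\sqrt n/60$ the left side of \eqref{eq:orig} exceeds $1/e$, with or without the zero function. There are $n$ scales at which an error is unlikely, and the random rate selects the one at which an error has occurred. $\triangle$
\end{example}

\section{The Model and the Regularized Estimator}\label{sec:model}

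\subsection{The Data}

Let $(Z_t)$ be a stationary sequence of random vectors. Let $\beta$ be a non-increasing function with values in $[0,1]$ such that, for each integer $q\ge0$, the coefficient of absolute regularity between $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge q}$ is at most $\beta(q)$. We use two standard facts (see \cite{Ber} and \cite[Chapters 1 and 5]{Rio17}).

\begin{itemize}
\item[(F1)] The coefficient of absolute regularity between random vectors $X$ and $Y$ is the total variation distance between their joint law and the product of their laws. It equals the expected total variation distance between the law of $Y$ given $X$ and the law of $Y$.
\item[(F2)] Cut $\{1,\dots,n\}$ into consecutive blocks of length $m$, the last possibly shorter. On an extension of the probability space there are $Z_1^*,\dots,Z_n^*$ such that each block of $Z^*$ has the law of the same block of $Z$, the odd-numbered blocks of $Z^*$ are independent, so are the even-numbered ones, and $\PP(Z_t^*\ne Z_t)\le\beta(m)$ for all $t$.
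\end{itemize}

\subsection{The Model}

The loss $\phi(\cdot,\theta)$ is $P$-integrable for each $\theta\in\Theta$. The criteria $Q(\theta,\PP)=P\phi(\cdot,\theta)$ and $Q(\theta,P_n)=P_n\phi(\cdot,\theta)$ are nonnegative, and $\nu(\PP)$ denotes a minimizer of $Q(\cdot,\PP)$ over $\Theta$.

\subsection{The Regularized Estimator}

Given sieves $\Theta_k\subseteq\Theta$, weights $\lambda_k\ge0$ and a penalty $\Pen\ge0$, put $Q_k=Q+\lambda_k\Pen$. Let $\nu_k(\PP)$ be a fixed minimizer of $Q_k(\cdot,\PP)$ over $\Theta_k$. As in \cite{P15}, both $\nu(\PP)$ and $\nu_k(\PP)$ are assumed to exist; neither need be unique. For a tolerance $\eta_n>0$, the estimator $\hat\theta=\nu_k(P_n)\in\Theta_k$ satisfies
\begin{equation}\label{eq:est}
Q_k(\hat\theta,P_n)\le\inf_{\theta\in\Theta_k}Q_k(\theta,P_n)+\eta_n\qquad\text{a.s.}
\end{equation}
Fix any $\theta_k\in\Theta_k$ and set
\[
M_{n,k}=Q_k(\theta_k,P_n)+\eta_n,\qquad \Theta_k(M)=\{\theta\in\Theta_k:\lambda_k\Pen(\theta)\le M\}.
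\]
Since $Q\ge0$, \eqref{eq:est} gives $\hat\theta\in\Theta_k(M_{n,k})$.

\section{Main results}\label{sec:main}

The definitions below are those of \cite{P15}, with the zero function made explicit in \eqref{eq:class}.

\medskip

\textbf{Notion of distance and the Bias Term.} For $\theta\in\Theta_k$ let
\[
\delta(\theta)=\sqrt{Q(\theta,\PP)-Q(\nu(\PP),\PP)},\qquad
\delta_k(\theta)=\sqrt{Q_k(\theta,\PP)-Q_k(\nu_k(\PP),\PP)},
\]
so that $\delta(\theta)$ is the $\delta_{\PP}(\theta,\nu(\PP))$ of \eqref{eq:orig}. The bias term is $B_k=Q_k(\nu_k(\PP),\PP)-Q(\nu(\PP),\PP)\ge0$.

\medskip

\textbf{Measure of Complexity.} For integers $q,l\ge0$ let
\[
\|f\|_q^2=2\sum_{i=0}^q\int_0^{\beta(i)/2}f^{\downarrow}(x)^2\,dx,\qquad
q_{n,l}=\min\{s\in\mathbb{N}:s\text{ divides }n,\ n\beta(s)\le2^{l+2}s\}.
\]
The quantity $\|f\|_q$ is non-decreasing in $q$ and in $|f|$. A sequence of nested partitions $(\T_l)_{l\ge0}$ of a class $\F$ is \emph{admissible} if $\T_0=\{\F\}$ and $\T_l$ has at most $2^{2^l}$ cells. Let $T_l(f)$ be the cell of $\T_l$ containing $f$, and let $S_lf=\sup_{g,h\in T_l(f)}|g-h|$ be its pointwise width.

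\begin{definition}[Complexity Measure]
With the infimum taken over admissible sequences,
\[
\gamma_n(\F)=\inf_{(\T_l)}\ \sup_{f\in\F}\ \sum_{l\ge0}2^{(l+1)/2}\,\|S_lf\|_{q_{n,l}}.
\]
\end{definition}

Put $f_\theta=\phi(\cdot,\theta)-\phi(\cdot,\nu_k(\PP))$. For $M\ge0$ and $s>0$ let
\begin{gather}
\F(M,s)=\{0\}\cup\{f_\theta:\theta\in\Theta_k(M),\ s/2\le\delta_k(\theta)\le s\},\label{eq:class}\\
H(M,s)=\frac{\gamma_n(\F(M,s))}{\sqrt n}+\eta_n,\qquad
V(M)=\inf\Big\{s>0:s\ge5\sup_{x\ge1}\frac{H(M,sx)}{sx}\Big\},\notag
\end{gather}
where $\inf\emptyset=\infty$. Partitions can be restricted to a subclass, so $V$ is non-decreasing. Also $V\ge\sqrt{5\eta_n}>0$.

\medskip

\textbf{Concentration result.} Let $\varrho(M)=V(M)+\sqrt{B_k}$. The concentration rate is $\varrho_{n,k}=\varrho(M_{n,k})$.

\begin{theorem}\label{thm:main}
For all $n,k\in\mathbb{N}$ and all $u,\rho>0$,
\[
\PP\big(\delta(\hat\theta)\ge u\rho,\ \ \varrho_{n,k}\le\rho\big)\le\frac{26}{u}.
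\]
In particular, if $\varrho_{n,k}$ is non-random, then \eqref{eq:orig} holds with $26$ in place of $\mathbb{G}_0$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

For random rates the theorem gives two versions of \eqref{eq:orig}.

\begin{corollary}\label{cor:main}
Let $u>0$.
\begin{enumerate}
\item For all $a>0$ and $j\in\mathbb{N}$,
\[
\PP\big(\delta(\hat\theta)\ge u\varrho_{n,k}\big)\le78j/u+\PP\big(\varrho_{n,k}\notin[a,3^ja]\big).
\]
Hence \eqref{eq:orig} holds if $a\le\varrho_{n,k}\le3a$ a.s.\ for some constant $a$.
\item For all $M\ge0$,
\[
\PP\big(\delta(\hat\theta)\ge u\varrho(M)\big)\le26/u+\PP(M_{n,k}>M).
\]
Hence \eqref{eq:orig} always holds once $M_{n,k}$ is replaced in the rate by $uE[M_{n,k}]/56$.
\end{enumerate}
\end{corollary}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\subsection{Discussion about Theorem \ref{thm:main}}

\subsubsection{Heuristics}

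If $\delta_k(\hat\theta)$ is of order $s$, then \eqref{eq:est} forces $(P-P_n)f_{\hat\theta}+\eta_n$ to be at least of order $s^2$. So it is enough to bound one side of the empirical process on each class $\F(M,s)$.

\begin{theorem}\label{thm:max}
For every $n\in\mathbb{N}$ and every non-empty, non-random class $\F\subseteq L^1(P)$,
\[
E\sup_{f\in\F}(P-P_n)f\le32\,\frac{\gamma_n(\F)}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:max}.
\end{proof}

\begin{remark}
If $0\in\F$, applying the theorem to $\F$ and $-\F$ gives $E\sup_{\F}|(P_n-P)f|\le64\gamma_n(\F)/\sqrt n$. By Markov's inequality this implies \cite[Theorem 4.3]{P15}, with $64$ in place of $\mathbb{G}_0$. $\triangle$
\end{remark}

The proof uses the chain of Example \ref{ex:iid}. Nonnegativity also handles the dependence. If $X\ge0$ is the sum of a link over a window of time, then $e^{-\tau X}$ lies in $[0,1]$. Conditioning on the distant past therefore changes its mean by at most a total variation distance, which does not depend on the link. The sum of these distances is the only extra term in the exponential inequality.

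\subsubsection{On the Comparison with the Original Proof}

The proof of the maximal inequality in \cite[Appendix B.4]{P15} uses six lemmas and three propositions, and a further lemma on the divisors of $n$. The present proof has no truncation heights, no stopping level that depends on the observation, no coupling at each level and no condition on $n$. It uses no result of \cite{P15} and no maximal inequality from the literature.

It also settles a point that the original argument passes over. In Step 1 of the proof of \cite[Proposition B.2]{P15}, the coupling errors of the different levels are replaced by their means inside a supremum over $f$, although their weights depend on $f$. This calls for a bound that holds at all levels simultaneously. Step 4 of Appendix \ref{app:max} gives the corresponding bound here, and it is the only reason we couple at all.

\appendix
\begin{center}{\Huge Appendix}\end{center}

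\section{Proofs of Results in Section \ref{sec:main}}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $u\ge1$. Put $v=\rho-\sqrt{B_k}$.

\medskip

\textsc{Step 1.} Since $\Pen\ge0$, we have $\delta^2\le\delta_k^2+B_k$ on $\Theta_k$. So $\delta(\hat\theta)\ge u\rho$ implies $\delta_k(\hat\theta)\ge uv$. Because $V$ is non-decreasing, the event $\{\varrho_{n,k}\le\rho\}=\{V(M_{n,k})\le v\}$ is either empty or the union of a non-decreasing sequence of events $\{M_{n,k}\le M\}$ with $V(M)\le v$. It therefore suffices to show, for each fixed $M$ with $V(M)\le v$, that
\begin{equation}\label{eq:fixed}
\PP\big(\delta_k(\hat\theta)\ge uv,\ \hat\theta\in\Theta_k(M)\big)\le26/u.
\end{equation}
For such an $M$ we have $v>0$, and the definition of $V$ gives $H(M,s)\le vs/5$ for all $s>v$.

\medskip

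\textsc{Step 2.} Comparing $\hat\theta$ with $\nu_k(\PP)$ in \eqref{eq:est} gives $\delta_k(\hat\theta)^2\le(P-P_n)f_{\hat\theta}+\eta_n$. Let $s_j=2^juv$. On the event in \eqref{eq:fixed} there is a $j\ge1$ with $s_j/2\le\delta_k(\hat\theta)\le s_j$, and then
\[
\sup_{f\in\F(M,s_j)}(P-P_n)f+\eta_n\ge s_j^2/4.
\]
The left side is nonnegative because $0\in\F(M,s_j)$. By Theorem \ref{thm:max} its mean is at most $32H(M,s_j)\le32vs_j/5$. Markov's inequality bounds the probability in \eqref{eq:fixed} by
\[
\sum_{j\ge1}\frac{128\,v}{5s_j}=\frac{128}{5u}<\frac{26}{u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) On $\{3^{i-1}a\le\varrho_{n,k}\le3^ia\}$ apply Theorem \ref{thm:main} with $\rho=3^ia$ and with $u/3$ in place of $u$. Then sum over $i=1,\dots,j$.

(2) If $\varrho(M)=\infty$ there is nothing to prove. Otherwise take $\rho=\varrho(M)$, and note that $M_{n,k}\le M$ implies $\varrho_{n,k}\le\rho$. The last claim follows from Markov's inequality, since $26+56<\mathbb{G}_0$.
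\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}\label{app:max}

For a finite interval $J$ of integers, let $D_J(g)=\sum_{t\in J}(Pg-g(Z_t))$. The first lemma records what we need about the norms.

\begin{lemma}\label{lem:norm}
Let $g\ge0$ be measurable and let $q\ge0$ be an integer.
\begin{enumerate}
\item If $g\in L^2(P)$ and $|J|\le q$, then $E[D_J(g)^2]\le|J|\,\|g\|_q^2$.
\item If $\beta(q)>0$ and $\mu\le P$ is a measure of total mass $w$, then
\[
\int g\,d\mu\le\frac{\max\{w,\beta(q)\}}{\sqrt{(q+1)\beta(q)}}\,\|g\|_q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Indicators of events at lag $i\ge0$ have covariance at most $\beta(i)/2$. Hence
\[
\Cov(g(Z_0),g(Z_i))\le\int_0^\infty\!\!\int_0^\infty\min\{\beta(i)/2,\,P(g>x),\,P(g>y)\}\,dx\,dy=\int_0^{\beta(i)/2}(g^{\downarrow})^2.
\]
Each lag $i<q$ occurs at most $2|J|$ times in the variance, and no other lag occurs.

(2) Put $b=\beta(q)$. Since $g^{\downarrow}$ is non-increasing,
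\[
\int g\,d\mu\le\int_0^\infty\min\{w,P(g>x)\}\,dx=\int_0^wg^{\downarrow}\le\frac{\max\{w,b\}}{b}\int_0^bg^{\downarrow}.
\]
Now use Cauchy--Schwarz and $\int_0^b(g^{\downarrow})^2\le2\int_0^{b/2}(g^{\downarrow})^2\le\|g\|_q^2/(q+1)$.
\end{proof}

The second lemma is the exponential inequality. Fix $J$, and for each integer $t$ let $\mathcal{G}_t=\sigma(Z_s:s\in J,\ s\le t)$. For $r\in\mathbb{N}$, let $d_t(r)$ be the total variation distance between the conditional law of $(Z_s)_{s\in J,\,s\ge t+r}$ given $\mathcal{G}_t$ and its unconditional law. This vanishes for $t\notin J$. Set
\[
W_J(r)=\sum_{t\in J}d_t(r).
\]
Then $W_J(r)$ is a function of $(Z_s)_{s\in J}$, lies in $[0,|J|]$, and is non-increasing in $r$. By (F1), $EW_J(r)\le|J|\beta(r)$.

\begin{lemma}\label{lem:exp}
Let $0\le g\in L^2(P)$, $r\in\mathbb{N}$ and $\tau\ge0$ satisfy $\tau rPg\le1$. Then
\[
E\exp\Big\{\tfrac12\Big(\tau D_J(g)-\tau^2|J|\,\|g\|_r^2-3W_J(r)/r\Big)\Big\}\le1.
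\]
\end{lemma}

\begin{proof}
For each integer $t$ let $J_t=J\cap[t+r,t+2r)$ and $Y_t=\tau D_{J_t}(g)$. Then $EY_t=0$, and $Y_t\le\tau rPg\le1$ because $g\ge0$. Since $0\le e^{Y_t}\le3$, and $e^y\le1+y+y^2$ for $y\le1$,
\[
E[e^{Y_t}\mid\mathcal{G}_t]\le Ee^{Y_t}+3d_t(r)\le\exp\{EY_t^2+3d_t(r)\}.
\]
Thus $\xi_t=Y_t-EY_t^2-3d_t(r)$ satisfies $E[e^{\xi_t}\mid\mathcal{G}_t]\le1$. It is $\mathcal{G}_{t+2r}$-measurable, and it vanishes for all but finitely many $t$. Successive conditioning gives $E\exp\{\sum_{t\equiv c}\xi_t\}\le1$ for each residue $c$ modulo $2r$. By convexity, $E\exp\{\frac1{2r}\sum_t\xi_t\}\le1$.

Each point of $J$ lies in exactly $r$ of the windows $J_t$. So $\sum_tY_t=r\tau D_J(g)$, and Lemma \ref{lem:norm}(1) gives $\sum_tEY_t^2\le r\tau^2|J|\,\|g\|_r^2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Write $D=D_{\{1,\dots,n\}}=n(P-P_n)$ and $w_t=1-P\{Z_t\}$. By (F1) with $X=Y=Z_0$,
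\begin{equation}\label{eq:atoms}
Ew_t=(P\otimes P)\{(z,z'):z\ne z'\}\le\beta(0).
\end{equation}
If $\beta(0)=0$, the data are a.s.\ constant and $D=0$. So assume $\beta(0)>0$. Define
\[
a_l=2^{l+1},\quad r_l=\min\{r\in\mathbb{N}:n\beta(r)\le2a_lr\},\quad m=r_0,\quad N=\min\{l\ge0:n\beta(0)\le a_l\}.
\]
Clearly $r_l\le q_{n,l}$. Moreover,
\begin{equation}\label{eq:r}
2m\le a_lr_l<n\beta(r_l-1)\qquad\text{for }l<N.
\end{equation}
The first inequality holds because $n\beta(2^lr_l)\le n\beta(r_l)\le4\cdot2^lr_l$, so that $m\le2^lr_l$. The second follows from the minimality of $r_l$ if $r_l\ge2$, and from that of $N$ if $r_l=1$.

Fix an admissible sequence for which
\[
\Gamma=\sup_{f\in\F}\sum_{l\ge0}\sqrt{a_l}\,\|S_lf\|_{r_l}
\]
is finite. It suffices to prove that $E\sup_fD(f)\le32\sqrt n\,\Gamma$.

\medskip

\textsc{Step 1} (the chain). Let $L_lf=\inf_{h\in T_l(f)}h$ pointwise. The partitions are nested, so
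\[
0\le L_{l+1}f-L_lf\le f-L_lf\le S_lf\le S_0.
\]
Here $L_0=L_0f$ and $S_0=S_0f$ do not depend on $f$, and $S_0\in L^2(P)$ because $\Gamma<\infty$ and $\beta(0)>0$. Take $Z^*$ from (F2) with block length $m$, and let $D^*$ be $D$ computed from $Z^*$. Since $0\le L_Nf-L_0\le S_0$,
\begin{equation}\label{eq:chain}
D(f)\le D(L_0)+\sum_{t=1}^nS_0(Z_t^*)1\{Z_t^*\ne Z_t\}+D(f-L_Nf)+\sum_{l<N}D^*(L_{l+1}f-L_lf).
\end{equation}
We show that the expected suprema of the four terms are at most $0$, $2$, $2$ and $28$ times $\sqrt n\,\Gamma$.

\medskip

\textsc{Step 2} (the first three terms). The first term has mean zero.

The second vanishes a.s.\ if $\beta(m)=0$. Otherwise apply Lemma \ref{lem:norm}(2) with $q=m$ to $\mu=\PP(Z_t^*\in\cdot\,,\ Z_t^*\ne Z_t)$, whose mass is at most $\beta(m)\le4m/n$. The mean of the second term is then at most $n\sqrt{\beta(m)/m}\,\|S_0\|_m\le2\sqrt n\,\Gamma$.

For the third, put $h=f-L_Nf$, so that $0\le h\le S_Nf$. Lemma \ref{lem:norm}(2) with $q=0$ gives
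\[
Ph-h(Z_t)\le\int_{\{z\ne Z_t\}}h\,dP\le\frac{w_t+\beta(0)}{\sqrt{\beta(0)}}\cdot\frac{\Gamma}{\sqrt{a_N}}.
\]
The right side does not depend on $f$. By \eqref{eq:atoms}, its sum over $t$ has mean at most $2n\sqrt{\beta(0)/a_N}\,\Gamma\le2\sqrt n\,\Gamma$.

\medskip

\textsc{Step 3} (the links). We may assume $N\ge1$. Let $W(r)$ be the sum of the $W_J(r)$ over the blocks $J$ of (F2), each evaluated at $Z^*$, and put
\[
R=\max_{l<N}\frac{W(r_l)}{a_lr_l}.
\]
For $l<N$ let $\mathcal{C}_l$ be the set of links $L_{l+1}f-L_lf$ that are not $P$-a.e.\ zero; the others contribute nothing. A link depends only on $T_{l+1}(f)$, so $|\mathcal{C}_l|\le2^{a_l}$.

Let $g\in\mathcal{C}_l$ and $\tau=\sqrt{a_l/n}\,/\,\|g\|_{r_l}$. Lemma \ref{lem:norm}(2) with $\mu=P$ and $q=r_l-1$, together with \eqref{eq:r}, gives $\tau r_lPg\le1$. Apply Lemma \ref{lem:exp} to each block. Multiply over the odd blocks and over the even blocks by independence, and combine the two products by Cauchy--Schwarz. This gives $Ee^{X_{l,g}}\le1$, where
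\[
X_{l,g}=\tfrac14\big(\tau D^*(g)-a_l-3W(r_l)/r_l\big).
\]
Consequently $\Xi=\sum_{l<N}\sum_{g\in\mathcal{C}_l}e^{X_{l,g}-a_l}$ satisfies
\[
E\,\Xi\le\sum_{l\ge0}(2/e)^{2^{l+1}}<1.
\]
For every $l<N$ and $g\in\mathcal{C}_l$ we have $X_{l,g}\le a_l+\log\Xi\le a_l(1+\Xi/2)$, which rearranges to
\[
D^*(g)\le\sqrt{na_l}\,\|g\|_{r_l}\,(5+2\Xi+3R).
\]
The $l$-th link of $f$ is at most $S_lf$. So the last term of \eqref{eq:chain} is at most $\sqrt n\,\Gamma\,(5+2\Xi+3R)$, simultaneously for all $f$. It remains to show that $ER\le7$.

\medskip

\textsc{Step 4} (the dependence term). We have $EW(r)\le n\beta(r)$. The summands of $W(r)$ lie in $[0,m]$ and are independent within each parity, so $\Var W(r)\le2mn\beta(r)$.

By \eqref{eq:r}, each $l<N$ satisfies $2^im\le a_lr_l<2^{i+1}m$ for exactly one $i\ge1$. For each $i$ that occurs, let $b_i$ be the smallest of the corresponding $r_l$, and put $U_i=W(b_i)/(2^im)$. As $W$ is non-increasing, $R\le\max_iU_i$. The definition of $r_l$ gives $n\beta(b_i)\le2^{i+2}m$, so $EU_i\le4$ and $\Var U_i\le2^{3-i}$. Therefore
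\[
ER\le4+E\Big(\sum_i(U_i-EU_i)^2\Big)^{1/2}\le4+\Big(\sum_{i\ge1}2^{3-i}\Big)^{1/2}=4+\sqrt8<7.\qedhere
\]
\end{proof}

\section{Proofs for Results in Section \ref{sec:ex}}\label{app:ex}

In both examples we take $\beta(0)=1$ and $\beta(q)=0$ for $q\ge1$. Then $\|f\|_q^2\le2Pf^2$ for all $q$.

\begin{proof}[Verification of Example \ref{ex:zero}]
Here $Q(1,\PP)=1$, and $Q(\theta,\PP)=|\theta|+1/2$ for $\theta\ne1$. So $\nu(\PP)=\nu_1(\PP)=0$, $B_1=0$ and $\delta(1)=2^{-1/2}$. Without the zero function $H\equiv1/n$, so $\varrho_{n,1}=\sqrt{5/n}$ and $\delta(1)=\sqrt{n/10}\,\varrho_{n,1}$. With probability at least $1-e^{-1/6}>1/7$, some observation equals $1$. Then $Q(0,P_n)\ge3$ and $Q(1,P_n)=1$, which forces $\hat\theta=1$.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:random}]
The difference $\phi(z,\theta)-\phi(z,0)=|\theta|-3n\theta1\{z=\theta\}$ has mean $(1-3/n)\theta$ for $\theta\in\Theta_1$, and mean $|\theta|$ otherwise. So $\nu(\PP)=\nu_1(\PP)=0$ and $B_1=0$. For $\theta\in\Theta_1$,
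\[
\delta(\theta)^2\ge\theta/2,\qquad\delta_1(\theta)^2=(2-3/n)\theta,\qquad Pf_\theta^2\le10\,\theta^2.
\]
With probability $(1-1/n)^{n-1}>1/e$, exactly one observation is nonzero. Call its value $b$. Then $Q_1(\theta,P_n)=2\theta+3b\,1\{\theta\ne b\}$ on $\Theta_1$. Hence $\hat\theta=b$, $M_{n,1}=3b+1/n$, and $\Theta_1(M_{n,1})=\Theta_1\cap[0,b]$.

Consecutive nonzero points of $\Theta_1$ have ratio $5$. So $\F(M_{n,1},s)$ is either $\{0\}$ or $\{0,f_\theta\}$ with $\theta\le\min\{b,s^2\}\le s\sqrt b$. Splitting it into singletons at level one shows that its complexity is at most $2\sqrt{10}\,s\sqrt b\le7s\sqrt b$. For all $s\ge\sqrt{b/n}$ it follows that
\[
\frac{5H(M_{n,1},s)}{s}\le35\sqrt{b/n}+\frac5{ns}\le40\sqrt{b/n}.
\]
Thus $\varrho_{n,1}\le40\sqrt{b/n}$, and $\delta(\hat\theta)\ge\sqrt{b/2}\ge(\sqrt n/60)\,\varrho_{n,1}$. Removing the zero function can only decrease $\varrho_{n,1}$.
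\end{proof}

\end{document}
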